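\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\BestTiling}{\textsl{BestTiling}}
\newcommand{\BestCover}{\textsl{BestCover}}
\newcommand{\Search}{\textsl{Search}}

\title{Approximate Covers of Binary Strings\\ and of Strings with Few Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximate cover problem of Amir, Levy, Lubin and Porat: decide whether a string of length $n$ can be made quasiperiodic by substituting at most $k$ letters. The known NP-hardness proof needs an unbounded alphabet, and its authors asked whether the problem remains hard over a finite one. We show that it is NP-complete for binary strings. We also show that it is fixed-parameter tractable in $k$ over every alphabet, by giving a deterministic $2^{\Oh(\sqrt{k}\log^2 k)}n^{\Oh(1)}$-time algorithm. The square root is the correct power of $k$: unless the Satisfiability Hypothesis fails, time $2^{\Oh(k^{1/2-\varepsilon})}n^{\Oh(1)}$ is impossible for every $\varepsilon>0$, even for binary strings. All these results also hold when the length of the cover is prescribed.
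\end{abstract}

\section{Introduction}

A string $C$ is a \emph{cover} of a string $S$ if every position of $S$ lies in an occurrence of $C$. A string with a cover shorter than itself is \emph{quasiperiodic}. This notion is due to Apostolico and Ehrenfeucht~\cite{AE}. The shortest cover can be found in linear time~\cite{AFI}, and the later literature is surveyed in~\cite{MS}.

A single wrong letter can destroy quasiperiodicity, so data with errors call for a more tolerant definition. If the doubtful positions are known, they can be replaced by don't care symbols. Crochemore, Iliopoulos, Kociumaka, Radoszewski, Rytter and Wale\'n~\cite{CIKRRW} proved that covering the resulting partial word is NP-hard, and solved it in $2^{\Oh(\sqrt k\log k)}+nk^{\Oh(1)}$ time for $k$ don't cares. If the positions are not known, it is natural to look for the nearest quasiperiodic string. This problem was introduced by Amir, Levy, Lubin and Porat~\cite{ALLP}.

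\textbf{The main problem} of this paper is its decision version; see Figure~\ref{fig:ex}.

\begin{problem}[\textsc{Approximate Cover}]
Given a string $T$ of length $n$ and an integer $k$, decide whether some quasiperiodic string $T'$ of length $n$ is at Hamming distance at most $k$ from $T$. In the \emph{fixed-length} version we are also given $m<n$, and $T'$ must have a cover of length $m$.
\end{problem}

\begin{figure}[h]
\[
\begin{array}{rcccccccc}
   &   &   &   & a & b & a &   &   \\
   & a & b & a &   &   & a & b & a \\ \hline
T':& a & b & a & a & b & a & b & a \\
T: & a & b & a & a & b & \underline{b} & b & a
\end{array}
\]
\caption{One substitution turns $T$ into a string covered by $aba$. Overlapping occurrences have to agree with each other, even at an error.}
\label{fig:ex}
\end{figure}

Amir et al.~\cite{ALLP} proved NP-hardness over an unbounded alphabet and left the case of a finite alphabet open. Popa and Tanasescu~\cite{PT} gave a partial answer, in which the Hamming distance is replaced by a different metric. They also gave an algorithm with running time $|\Sigma|^m n^{\Oh(1)}$, where $\Sigma$ is the alphabet. Polynomial-time algorithms are known for relaxations, in particular when the cover must occur in $T$~\cite{ALLLP,ALLP,ALP}. K\k{e}dzierski and Radoszewski~\cite{KR} proved hardness for binary strings under another definition, in which every occurrence has its own error budget and overlapping occurrences need not agree. To our knowledge, \textsc{Approximate Cover} was not known to be hard over any fixed alphabet, or to be fixed-parameter tractable in $k$.

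\medskip\noindent
\textbf{Our results:}
Section~\ref{sec:simple} gives a simple algorithm that is fast when the cover can occur at only a few positions. Section~\ref{sec:fpt} reduces the general case to this one and obtains time $2^{\Oh(\sqrt{k}\log^2 k)}n^{\Oh(1)}$. Section~\ref{sec:hard} answers the question of Amir et al.\ by proving NP-completeness for binary strings. The same reduction shows that, under the Satisfiability Hypothesis, the power $1/2$ of $k$ cannot be lowered.

The key idea comes from~\cite{CIKRRW}. Each defect of the text needs to lie in at most two occurrences of the cover. Hence either there are $\Oh(\sqrt k)$ occurrences, or one of them has at most $\sqrt k$ defects. For partial words this is combined with a list of $k^2$ ambiguous positions, outside which any occurrence determines the cover. With errors, the number of plausible positions may be linear in $n$. Our main new step deals with this. We slide the occurrences until their positions depend on only $\Oh(\sqrt k)$ integers, and we choose these integers by integer programming. Our hardness proof adapts the constraint gadget of~\cite{CIKRRW}. Other borrowed tools are credited where they appear.

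\section{Preliminaries}

Positions are numbered from $0$, and $S[i..j)$ denotes $S[i]\cdots S[j-1]$. Intervals consist of integers, and $\Ham$ denotes the Hamming distance. An integer $\delta\ge1$ is a \emph{period} of $S$ if $S[i]=S[i+\delta]$ whenever both positions exist. A \emph{border} of $S$ is a prefix that is also a suffix. We use the theorem of Fine and Wilf~\cite{FW}: if $\delta,\delta'$ are periods of $S$ and $\delta+\delta'\le|S|$, then $\gcd(\delta,\delta')$ is a period of $S$.

Our algorithms solve the fixed-length version; for the other version we try every $m$. We assume $2\le k\le n$, since for $k\le1$ one can try all substitutions by letters of $T$. For $0\le p\le n-m$ let $W_p=T[p..p+m)$.

A \emph{tiling} is a set $P=\{p_1<\dots<p_t\}$ with $p_1=0$, $p_t=n-m$ and $p_{i+1}-p_i\le m$ for all $i$. Its elements are called \emph{tiles}, and a tile $p$ \emph{contains} the positions $[p,p+m)$. A string $C$ of length $m$ \emph{fits} $P$ if every $p_{i+1}-p_i$ is a period of $C$. In that case the copies of $C$ placed at the tiles form a string $T'$ covered by $C$. Every string of length $n$ covered by $C$ arises in this way.

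The positions where $T'$ and $T$ differ are the \emph{errors}, and their number is the \emph{cost} of $(C,P)$. A \emph{solution} is such a pair of cost at most $k$. It is \emph{reduced} if $p_{i+2}-p_i>m$ for all $i$. If this inequality fails, then $p_{i+1}$ can be dropped without changing $T'$.

In a reduced solution every position lies in at most two tiles. This gives the dichotomy of~\cite{CIKRRW} in our setting.

\begin{observation}\label{obs:two}
A reduced solution with $t$ tiles has a tile with at most $2k/t$ errors. In particular, either $t\le2\sqrt k$ or some tile has at most $\sqrt k$ errors.
\end{observation}

\subsection{Algorithmic Tools}

Either half of a solution is easy to find from the other half~\cite{ALLP,ALP,PT}. We recall the proof because we need one of its details.

Given a tiling, \emph{link} two positions of $[0,m)$ if they differ by $p_{i+1}-p_i$ for some $i$. The connected components are called \emph{classes}. Thus $C$ fits $P$ exactly when it is constant on each class. A position $j$ of $C$ is \emph{confirmed} if $C[j]=W_p[j]$ for some $p\in P$.

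\begin{lemma}\label{lem:half}
There are polynomial-time procedures \BestTiling$(C)$ and \BestCover$(P)$ that extend a given $C$, respectively $P$, to a pair of minimum cost, if any pair exists. In the output of \BestCover, every class contains a confirmed position.
\end{lemma}
\begin{proof}
Given $C$, create an arc from $p$ to $p+\delta\le n-m$ for every period $\delta\le m$ of $C$. Its weight is $\Ham(C[m-\delta..m),T[p+m..p+m+\delta))$. A best tiling is a shortest path from $0$ to $n-m$.

Given $P$, assign each position $y$ of $T$ to the class of $y-p$, where $p$ is any tile containing $y$. This class does not depend on $p$. Give every class the most frequent letter among the positions of $T$ assigned to it.
\end{proof}

We also use Kannan's algorithm~\cite{Kannan}. It finds an integer solution of a linear system in $\nu$ variables, or reports that there is none, in time $\nu^{\Oh(\nu)}$ times a polynomial in the size of the system.

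\begin{lemma}\label{lem:signs}
Let $H$ be a set of $h$ affine functions on $\Z^\nu$ with $\lambda$-bit integer coefficients. In $(2h\nu)^{\Oh(\nu)}\lambda^{\Oh(1)}$ time one can compute a set $\Xi\subseteq\Z^\nu$ of size at most $(2h+1)^\nu$ with the following property. For every $z\in\Z^\nu$ there is $z'\in\Xi$ such that each function of $H$ has the same sign ($-$, $0$ or $+$) at $z$ and at $z'$.
\end{lemma}
\begin{proof}
An arrangement of $h$ hyperplanes in $\mathbb R^\nu$ has at most $\sum_{i\le\nu}2^i\binom hi\le(2h+1)^\nu$ faces, which bounds the number of sign patterns. Insert the functions one by one, keeping an integer point for each pattern that has one. Test the three extensions of each pattern with Kannan's algorithm, writing $g>0$ as $g\ge1$ and $g<0$ as $g\le-1$.
\end{proof}

\section{Simple Algorithm for Few Candidate Positions}\label{sec:simple}

In this section we are given a set $\A\subseteq[0,n-m]$ that is promised to contain the tiling of some solution. A \emph{correction} of a string $W$ of length $m$ is one of the following operations.
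\begin{enumerate}
\item[(a)] Choose $p\in\A$ with $\Ham(W,W_p)\le2k$ and $j$ with $W[j]\ne W_p[j]$. Set $W[j]:=W_p[j]$.
\item[(b)] Choose $\delta\in\A-\A$ such that $W[j]\ne W[j+\delta]$ holds for at most $2k$ positions $j$, and choose one such $j$. Set $W[j]:=W[j+\delta]$.
\end{enumerate}
Every string has at most $4k|\A|^2$ corrections. Branching on mismatches in this way goes back to the \textsc{Closest String} algorithm of Gramm, Niedermeier and Rossmanith~\cite{GNR}. Rule~(b) is needed because a letter of the cover may be forced by overlaps alone.

\begin{lemma}\label{lem:correct}
Let $(C,P)$ be a solution with $P\subseteq\A$ in which every class has a confirmed position. If $0<\Ham(W,C)\le k$, then some correction of $W$ decreases $\Ham(W,C)$.
\end{lemma}
\begin{proof}
Call $j$ \emph{wrong} if $W[j]\ne C[j]$. Suppose that a wrong position is confirmed by a tile $p$. Since $\Ham(W,W_p)\le\Ham(W,C)+\Ham(C,W_p)\le2k$, rule~(a) repairs it.

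Otherwise, the class of any wrong position also contains a position that is not wrong, namely a confirmed one. So some wrong $j$ is linked to a position $j+\delta$ that is not wrong. Here $\delta\in\A-\A$, and $|\delta|$ is a period of $C$. Hence $W$ has at most $2k$ mismatches at distance $|\delta|$, and $W[j]\ne C[j]=C[j+\delta]=W[j+\delta]$. Rule~(b) repairs $j$.
\end{proof}

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\textbf{Algorithm} \Search$(\A)$
\begin{enumerate}
\item Call \BestCover$(P)$ for every tiling $P\subseteq\A$ with at most $2\sqrt k$ tiles.
\item Call \BestTiling$(W)$ for every $W$ obtained from some $W_p$, $p\in\A$, by at most $\sqrt k$ corrections.
\item Return any solution found.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:search}
\Search$(\A)$ runs in $(k|\A|)^{\Oh(\sqrt k)}n^{\Oh(1)}$ time. It finds a solution whenever some solution has all its tiles in $\A$.
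\end{theorem}
\begin{proof}
The time bound follows by counting the calls. Take a reduced solution $(C,P)$ with $P\subseteq\A$, and replace $C$ by the output of \BestCover$(P)$. By Observation~\ref{obs:two}, either Step~1 considers $P$, or $\Ham(C,W_p)\le\sqrt k$ for some $p\in P$. In the latter case Step~2 considers $C$, by Lemma~\ref{lem:correct}.
\end{proof}

Taking $\A=[0,n-m]$ already gives an $n^{\Oh(\sqrt k)}$-time algorithm.

\section{Algorithm Parameterized by $k$}\label{sec:fpt}

We shall construct $2^{\Oh(\sqrt k\log^2k)}$ sets $\A$, each of size $2^{\Oh(\log^2k)}$, such that one of them contains the tiling of a solution whenever a solution exists.

The algorithm starts by calling \BestTiling$(W_p)$ for all $p$. If this finds no solution, then every tile of every solution has an error. By Observation~\ref{obs:two}, we may therefore assume that \emph{every reduced solution has at most $2k$ tiles}.

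\subsection{Breaks}

Let $\Occ=\{p:\Ham(W_0,W_p)\le2k\}$. Every tile of a solution belongs to $\Occ$, so we reject if $|\Occ|<2$. Let $q$ be the smallest distance between two elements of $\Occ$. For an integer $y$, call $\overline y=\lfloor y/q\rfloor$ the \emph{block} of $y$. Each block holds at most one element of $\Occ$.

A \emph{break} of a string $S$ is a position $x$ such that $x+q<|S|$ and $S[x]\ne S[x+q]$. Let $Y$ consist of $0$, $n$ and the breaks of $T$, and let $\overline Y=\{\overline y:y\in Y\}$. The next lemma uses the well-known fact that nearby approximate occurrences force an approximate period; see, e.g.,~\cite{CKW}.

\begin{lemma}\label{lem:breaks}
If $(C,P)$ is a reduced solution, then $C$ has at most $6k$ breaks and $|\overline Y|\le20k^2$.
\end{lemma}
\begin{proof}
Let $p,p+q\in\Occ$. Both $W_p$ and $W_{p+q}$ are within distance $3k$ of $C$. If $x$ is a break of $C$, then the letter $W_{p+q}[x]=W_p[x+q]$ differs from $C[x]$ or from $C[x+q]$. So $C$ has at most $6k$ breaks.

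Let $y$ be a break of $T$. For at most $2k$ such $y$, one of $y$ and $y+q$ is an error. For any other $y$, take a tile $p$ containing it. Then either $y-p$ is a break of $C$, or $y\in[p+m-q,p+m)$. Each tile thus accounts for at most $6k+2$ blocks, and $|\overline Y|\le2+2k+2k(6k+2)\le20k^2$.
\end{proof}

From now on we assume $|\overline Y|\le20k^2$, and reject otherwise. If $n/q$ is polynomial in $k$, then \Search$(\Occ)$ is fast enough. The following example shows what can happen in general.

\begin{example}
Let $T=a^rba^{3r}ba^r$, $C=a^rba^r$ and $k=2$. Every position $p\le n-m$ belongs to $\Occ$, so $q=1$. For each $p\in[r+1,2r]$, the tiling $\{0,p,3r+1\}$ has cost $1$. No letter of $T$ indicates where the middle tile should be. It can slide freely until a neighbouring tile stops it.
\end{example}

\subsection{Moving Tiles and Breaks}

Fix a reduced solution $(C,P)$ with corrected string $T'$. Its \emph{marks} are $0$, $m$ and the breaks of $C$. Its \emph{points} are the elements of $Y$ and the sums $p+x$ of a tile $p$ and a mark $x$. We treat points as labelled objects, so different points may have the same value.

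A \emph{move} assigns a multiple $\alpha_p$ of $q$ to each tile and a multiple $\beta_x$ of $q$ to each mark, with $\beta_0=\beta_m=0$. It sends the point $u=p+x$ to $u'=u+\alpha_p+\beta_x$ and leaves the points of $Y$ in place. Put $L=(k+3)q$. The move is \emph{safe} if for all points $u,v$,
\[
|v-u|\le L\ \Longrightarrow\ v'-u'=v-u,
\qquad\qquad
v-u>L\ \Longrightarrow\ v'-u'>2q.
\]

\begin{lemma}\label{lem:move}
For every safe move there is a solution $(C',P')$ with $P'=\{p+\alpha_p:p\in P\}$ and $|P'|=|P|$. The breaks of $C'$ are the numbers $x+\beta_x$, where $x$ is a break of $C$.
\end{lemma}
\begin{proof}
A safe move keeps equal points equal, preserves the order of the others, and fixes $0$ and $n$. Call the open interval $(u,v)$ between two consecutive values of points a \emph{gap}. It is \emph{long} if $v-u>L$.

Both $T$ and $T'$ have period $q$ on every gap. For $T$, this holds because the gap avoids $Y$. For $T'$, take a tile $p$ containing $u$. It contains the whole gap, because $p+m$ is a point, and the gap contains no number $p+x$ with $x$ a break of $C$.

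Define $\varphi:[0,n)\to[0,n)$ as follows. Put $\varphi(u')=u$ for each point $u<n$. If a gap $(u,v)$ is not long, let $\varphi$ translate $(u',v')$ onto it. If it is long and $j\in(u',v')$, let $\varphi(j)$ be any element of $(u,v)$ congruent to $j$ modulo $q$. Then $\varphi(j)\equiv j\pmod q$ for all $j$. Moreover, if $j$ lies strictly between the images of two points, then $\varphi(j)$ lies strictly between those points. Set $T''[j]=T'[\varphi(j)]$.

\smallskip\noindent\emph{Cost.}
The points of $Y$ are fixed, and $T$ has period $q$ between consecutive ones. Hence $T[\varphi(j)]=T[j]$, and $T''[j]\ne T[j]$ exactly when $\varphi(j)$ is an error. A long gap has no error, since an error would recur in it with period $q$ at least $k+1$ times. Outside the long gaps, $\varphi$ is a bijection. Thus $\Ham(T,T'')=\Ham(T,T')$.

\smallskip\noindent\emph{Cover.}
Let $p\in P$, $j\in[0,m)$ and $j^*=\varphi(p+\alpha_p+j)-p$. If $j=x+\beta_x$ for a mark $x$, then $j^*=x$. Otherwise $x+\beta_x<j<x^*+\beta_{x^*}$ for two consecutive marks $x<x^*$. Then $j^*\in(x,x^*)$ and $j^*\equiv j\pmod q$, and $C$ has period $q$ on $(x,x^*)$. In both cases the letter $T''[p+\alpha_p+j]=C[j^*]$ does not depend on $p$. Call it $C'[j]$. The order of the points $p$ and $p+m$, $p\in P$, is preserved, so $P'$ is a tiling of the same size. Hence $(C',P')$ is a solution with corrected string $T''$.

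\smallskip\noindent\emph{Breaks.}
By this description, $C'$ is obtained from $C$ by changing the lengths of some $q$-periodic factors $C[x+1..x^*)$ by multiples of $q$. By safety, each changed factor has at least $2q$ letters both before and after the change. Its first $q$ and last $q$ letters stay the same. So no break is created or destroyed, and each break moves with its mark.
\end{proof}

\subsection{Anchored Solutions}

A period $\delta<m$ of $C$ is \emph{rigid} if the string $C[0..m-\delta)$ has a break. Let $E$ consist of $0$, $m$ and, if $C$ has breaks, its first break $x_{\min}$ and its last break $x_{\max}$. Let $\Delta$ consist of the rigid periods and the elements of $E-E$. Note that $E\subseteq\Delta$.

The \emph{graph of a solution} has a vertex for each tile and a separate vertex for each mark. It has two kinds of edges.
\begin{itemize}
\item An \emph{inner edge} joins two tiles, or two marks, whose distance is within $4L$ of an element of $\Delta$.
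\item An \emph{outer edge} joins a tile $p$ and a mark $x$ if $p+x$ is within $4L$ of an element of $Y$.
\end{itemize}
A reduced solution is \emph{anchored} if its graph is connected.

\begin{lemma}\label{lem:anchor}
If there is a solution, then there is an anchored one.
\end{lemma}
\begin{proof}
Among the solutions with the fewest tiles, choose $(C,P)$ that maximizes the sum of the tiles minus the sum of the breaks of $C$. It is reduced. Suppose that its graph has a component $K$ not containing the mark $0$. The mark $m$ is adjacent to the mark $0$, so it is not in $K$ either.

Put $\alpha_p=q$ for the tiles of $K$ and $\beta_x=-q$ for the marks of $K$, and let all other values be $0$. We show that this move is safe. Lemma~\ref{lem:move} then gives a solution in which the maximized quantity is larger by $q|K|$, a contradiction.

Every point moves by at most $q$, and $L\ge4q$. This gives the second condition of safety. For the first, consider two points at distance at most $L$. If they are $p+x$ and $y\in Y$, then an outer edge joins $p$ and $x$, so $\alpha_p+\beta_x=0$. It remains to consider points $p+x$ and $p^*+x^*$ with $\delta=p^*-p\ge0$. Then
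\begin{equation}\label{eq:close}
|x-x^*-\delta|\le L.
\end{equation}

\noindent\textbf{Case 1:} $\delta=0$ or $\delta$ is a rigid period. The tiles $p,p^*$ are equal or adjacent, and so are the marks $x,x^*$. Hence the two points move equally.

\smallskip\noindent\textbf{Case 2:} $\delta\ge m$, or $\delta$ is a period that is not rigid. There is no further case, because overlapping tiles yield a period. If $C$ has breaks, then
\[
x_{\max}<\delta\qquad\text{and}\qquad x_{\min}\ge m-\delta-q.
\]
This is trivial for $\delta\ge m$. Otherwise it holds because $C[\delta..m)=C[0..m-\delta)$ has no break. Now we use~\eqref{eq:close}. If $x$ is a break, then
\[
x\le x_{\max}<\delta\le x^*+\delta\le x+L.
\]
If $x^*$ is a break, then
\[
x^*\ge x_{\min}\ge m-\delta-q\ge x-\delta-q\ge x^*-L-q.
\]
Marks that are not breaks belong to $E$. So there are always $e,e^*\in E$ with $|x-e|\le L$ and $|x^*-e^*|\le L+q$. Thus $x$ and $x^*$ are equal or adjacent to the mark $0$, and $\beta_x=\beta_{x^*}=0$. Moreover, $|\delta-(e-e^*)|\le3L+q\le4L$, so $p$ and $p^*$ are adjacent and $\alpha_p=\alpha_{p^*}$.
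\end{proof}

We next show that an anchored solution is nearly determined by few numbers. First we apply the dichotomy of Observation~\ref{obs:two} a second time.

\begin{lemma}\label{lem:key}
The graph of an anchored solution has a set $Z$ of at most $2\sqrt k+3$ vertices such that every vertex is joined to $Z$ by a path with at most two outer edges.
\end{lemma}
\begin{proof}
If there are at most $2\sqrt k$ tiles, let $Z$ be the set of tiles. A shortest path from a mark to $Z$ has exactly one outer edge.

Otherwise some tile $p$ has at most $\sqrt k$ errors. Let $Z$ consist of $p$, the marks $0$ and $m$, and those breaks $x$ of $C$ for which $p+x$ or $p+x+q$ is an error. For any other break $x$, the position $p+x$ is a break of $T$, so an outer edge joins $x$ to $p$. Finally, a shortest path from a tile to the set of marks has exactly one outer edge.
\end{proof}

The inner edges are controlled by the next lemma. It is a variant of the classical fact that the periods of a string form logarithmically many arithmetic progressions~\cite{GO}. We count breaks instead of letters, so the bound does not depend on $m$.

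\begin{lemma}\label{lem:gen}
For a reduced solution there are at most $\rho=\lfloor2\log_2(6k)\rfloor+4$ integers, called \emph{generators}, such that every element of $\Delta$ is a signed sum of at most $6k$ generators, with repetitions allowed.
\end{lemma}
\begin{proof}
The nonzero elements of $E$ are at most three generators, and they take care of $E-E$. Suppose that $C$ has a rigid period. Let $m=\ell_0>\ell_1>\dots>\ell_s$ be the lengths of the borders of $C$ that have a break, and put $C_j=C[0..\ell_j)$. The rigid periods are the numbers $m-\ell_j$ for $j\ge1$. The numbers $x_{\min}+m-\ell_j$ are distinct breaks of $C$, so $s<6k$.

Let $\pi_j=\ell_j-\ell_{j+1}$. Then $m-\ell_j=\pi_0+\dots+\pi_{j-1}$. It suffices to show that the $\pi_j$ take at most $2\log_2(6k)+1$ distinct values.

The longest proper border of $C_j$ is $C_{j+1}$, so $\pi_j$ is the smallest period of $C_j$. In particular, $\pi_{j+1}\le\pi_j$. Suppose that $\pi_{j+1}<\pi_j$. If $\ell_{j+1}\ge\pi_j+\pi_{j+1}$, then by the Fine--Wilf theorem $\gcd(\pi_j,\pi_{j+1})$ is a period of $C_{j+1}$. As it divides $\pi_j$ and $\ell_{j+1}\ge\pi_j$, it is also a period of $C_j$, contradicting the minimality of $\pi_j$. Hence $\ell_{j+2}=\ell_{j+1}-\pi_{j+1}<\pi_j$, and so
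\[
2\ell_{j+2}<\pi_j+\ell_{j+1}=\ell_j.
\]
Thus $C_j$ contains two disjoint copies of $C_{j+2}$ and has at least twice as many breaks. The number of breaks of $C_j$ is non-increasing in $j$ and lies in $[1,6k]$. Therefore $\pi_{j+1}<\pi_j$ holds for at most $\log_2(6k)$ indices $j$ of each parity.
\end{proof}

\subsection{Computing the Candidate Sets}

Take variables $\xi_1,\dots,\xi_\mu$ and $\eta_1,\dots,\eta_\rho$, where $\mu=\lfloor2\sqrt k\rfloor+3$. Their number is $\nu=\mu+\rho=\Oh(\sqrt k)$. Let $F$ consist of the two constant functions $0$ and $\overline{-m}$, and of all functions
\[
\xi_i\pm y\pm y^*+c_1\eta_1+\dots+c_\rho\eta_\rho+c_0
\qquad\text{with } y,y^*\in\overline Y,\quad c_r\in\Z,\quad |c_r|\le150k^2.
\]
The set $F$ can be computed from the input, and $|F|=2^{\Oh(\log^2k)}$. Give each tile $p$ the \emph{weight} $w(p)=p$ and each mark $x$ the weight $w(x)=-x$.

\begin{lemma}\label{lem:forms}
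For an anchored solution there are $z\in\Z^\nu$ and functions $f_u\in F$, one for each vertex $u$, such that $f_u(z)=\overline{w(u)}$. The functions of the marks $0$ and $m$ are constant.
\end{lemma}
\begin{proof}
Let the $\xi$-coordinates of $z$ be the blocks of the weights of the vertices in the set $Z$ from Lemma~\ref{lem:key}. Let the $\eta$-coordinates be the blocks of the generators. Unused coordinates are $0$. For the marks $0$ and $m$, use the two constant functions.

For any other vertex $u$, take the path given by Lemma~\ref{lem:key}. The graph has at most $8k+2$ vertices, so the path has at most $9k$ edges. Along an inner edge the weight changes by $\pm\delta$ for some $\delta\in\Delta$, and along an outer edge by $\pm y$ for some $y\in Y$. In both cases this holds up to an additive term of at most $4L\le10kq$.

By Lemma~\ref{lem:gen}, $w(u)$ is therefore within $90k^2q$ of the sum of the following terms: the weight of a vertex of $Z$, two signed elements of $Y$ (recall that $0\in Y$), and at most $54k^2$ signed generators. Divide by $q$ and replace every number by its block, which changes each term by less than $1$. We obtain $\overline{w(u)}=f_u(z)$ for a function of the required shape, with $|c_0|\le144k^2+4\le150k^2$.
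\end{proof}

We cannot afford to guess $z$. However, any point in the same face of a suitable hyperplane arrangement serves equally well. Define
\[
\Gamma=(F-F)\cup\overline Y,\qquad
H=\{g-g^*-c\ :\ g,g^*\in\Gamma,\ c\in\Z,\ |c|\le k+5\},
\]
and for $z'\in\Z^\nu$ let
\[
\A(z')=\{p\in\Occ\ :\ \overline p=f(z')\text{ for some }f\in F\}.
\]
Each block holds at most one element of $\Occ$, so $|\A(z')|\le|F|$.

\begin{lemma}\label{lem:transfer}
Let $z$ be obtained from an anchored solution by Lemma~\ref{lem:forms}. If each function of $H$ has the same sign at $z$ and at $z'\in\Z^\nu$, then some solution has all its tiles in $\A(z')$.
\end{lemma}
\begin{proof}
Consider the move
\[
\alpha_p=q\,\bigl(f_p(z')-f_p(z)\bigr),\qquad \beta_x=q\,\bigl(f_x(z)-f_x(z')\bigr).
\]
It satisfies $\beta_0=\beta_m=0$. To a point $u=p+x$ attach the function $g_u=f_p-f_x$, and to a point $u\in Y$ attach the constant $g_u=\overline u$. In both cases $g_u\in\Gamma$ and
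\[
|u-q\,g_u(z)|<q,\qquad u'-q\,g_u(z')=u-q\,g_u(z).
\]
For two points $u,v$, let $d$ and $d'$ be the values of $g_v-g_u$ at $z$ and at $z'$. Then $v-u=qd+\theta$ and $v'-u'=qd'+\theta$ for the same $\theta$, and $|\theta|<2q$. By the assumption on signs, $|d|\le k+5$ implies $d'=d$, and $d>k+5$ implies $d'>k+5$.

If $|v-u|\le L$, then $|d|\le k+5$, so $v'-u'=v-u$. If $v-u>L$, then $d>0$, so either $d'=d$ or $d'>k+5$. In both cases $v'-u'>2q$. Hence the move is safe, and Lemma~\ref{lem:move} gives a solution with tiles $p+\alpha_p$. Like all tiles of solutions, they belong to $\Occ$. The block of $p+\alpha_p$ is $f_p(z')$.
\end{proof}

\begin{theorem}\label{thm:main}
Over any alphabet, both versions of \textsc{Approximate Cover} can be solved deterministically in $2^{\Oh(\sqrt k\log^2k)}n^{\Oh(1)}$ time.
\end{theorem}
\begin{proof}
After the initial tests, construct $H$ and compute the set $\Xi$ of Lemma~\ref{lem:signs}. Call \Search$(\A(z'))$ for every $z'\in\Xi$. If a solution exists, then by Lemmas~\ref{lem:anchor}, \ref{lem:forms} and~\ref{lem:transfer} one of the sets $\A(z')$ contains the tiling of a solution. By Theorem~\ref{thm:search}, the corresponding call succeeds.

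We have $|H|=2^{\Oh(\log^2k)}$ and $\nu=\Oh(\sqrt k)$, and all coefficients have $\Oh(\log n)$ bits. So $\Xi$ has size $2^{\Oh(\sqrt k\log^2k)}$ and is computed within the claimed time. Each call to \Search\ takes $(k|F|)^{\Oh(\sqrt k)}n^{\Oh(1)}=2^{\Oh(\sqrt k\log^2k)}n^{\Oh(1)}$ time.
\end{proof}

By trying increasing values of $k$, and for each of them increasing values of $m$, we also obtain the approximate cover in the sense of~\cite{ALLP}: a shortest cover among those of the nearest quasiperiodic strings.

\section{Hardness Results}\label{sec:hard}

In this section all strings are binary. Additional letters would not help in $T'$, since they could all be replaced by $0$. We reduce from the following problem.

\begin{problem}[\textsc{Vertex Cover}]
Given a graph with vertices $1,\dots,N$ and $M\ge2$ edges, and an integer $c\in[0,N]$, decide whether some set of at most $c$ vertices meets every edge.
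\end{problem}

We use the parameters
\[
k=(3M-1)N+c,\qquad t=4M-1,\qquad \kappa=k+t(N+3),\qquad \Lambda=10\kappa.
\]
The text will consist of $t$ gadgets separated by long runs of zeros. The \emph{constraint} gadgets make the cover encode a small vertex cover. Their spacing enforces \emph{consistency}: there must be one tile per gadget, close to its intended position.

\subsection{Constraint Gadgets}

A gadget is a set of integers, which will be the positions of its ones. Define
\begin{align*}
R^-&=[0,\Lambda)\cup\{3\Lambda\},\\
R^+&=[0,\Lambda)\cup\{2\Lambda+1,\dots,2\Lambda+N\}\cup\{3\Lambda\},\\
R_{uv}&=[0,\Lambda-N)\cup\{2\Lambda\}\cup\{3\Lambda-u,\,3\Lambda-v\}\qquad\text{for each edge }uv.
\end{align*}
Let $G_1,\dots,G_t$ be a list consisting of $M$ copies of $R^-$, $2M-1$ copies of $R^+$ and all the sets $R_{uv}$, with $G_1=G_t=R^-$.

As in the constraint gadget of~\cite{CIKRRW}, a constraint is written backwards, so that the shift of a tile selects the place where it is satisfied. Shifting $R_{uv}$ by $u$ brings one of its last two elements to $3\Lambda$, and brings its middle element to the position $2\Lambda+u$ that represents the vertex $u$. The shorter initial run takes the place of the don't cares: it costs the same for all shifts in $[0,N]$.

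For a set $D\subseteq[-\Lambda/2,7\Lambda/2)$ and shifts $s_1,\dots,s_t\in[-2\kappa,2\kappa]$, define the \emph{score}
\[
\sum_{i=1}^t\bigl|D\sd(G_i+s_i)\bigr|,
\]
where $\sd$ is the symmetric difference. This is an objective of the kind used in \textsc{Consensus Patterns}~\cite{LMW}.

\begin{lemma}\label{lem:yes}
If the graph has a vertex cover of size at most $c$, then score at most $k$ is attained with $D\subseteq[0,3\Lambda]$, all $s_i\in[0,N]$, and $s_1=s_t=0$.
\end{lemma}
\begin{proof}
Let $V$ be such a vertex cover, and put $D=R^-\cup(2\Lambda+V)$. Use shift $0$ for the copies of $R^-$ and $R^+$. Shift each $R_{uv}$ by an endpoint that lies in $V$. A copy of $R^-$ contributes $|V|$, a copy of $R^+$ contributes $N-|V|$, and an edge contributes $N+(|V|-1)+1$. The total is $(3M-1)N+|V|\le k$.
\end{proof}

\begin{lemma}\label{lem:no}
If some set $D$ and some shifts have score at most $k$, then the graph has a vertex cover of size at most $c$.
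\end{lemma}
\begin{proof}
For fixed $D$ the shifts can be optimized independently, so we may assume that all copies of $R^-$ have the same shift $s$. Let $s_{uv}$ be the shift of $R_{uv}$. Pair each edge gadget with its own copy of $R^-$.

Split $[-\Lambda/2,7\Lambda/2)$ into three zones at $3\Lambda/2$ and $5\Lambda/2$. Since $2\kappa+N<\Lambda/2$, the parts of the gadgets stay in their zones under all allowed shifts. Let $D_2$ be the part of $D$ in the second zone.
\begin{itemize}
\item In the first zone, the two members of a pair differ in size by $N$. By the triangle inequality, the pair contributes at least $N$.
\item In the second zone, a copy of $R^+$ contributes at least $N-|D_2|$, and a copy of $R^-$ contributes $|D_2|$. The gadget $R_{uv}$ contributes $|D_2|-1$ if $2\Lambda+s_{uv}\in D_2$, and $|D_2|+1$ otherwise.
\item In the third zone, again by the triangle inequality, the pair of $uv$ contributes at least $1$ if $s_{uv}-s\in\{u,v\}$, and at least $3$ otherwise.
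\end{itemize}
Call an edge $uv$ \emph{good} if $2\Lambda+s_{uv}\in D_2$ and $s_{uv}-s\in\{u,v\}$. Let $b$ be the number of other edges. Adding up the contributions gives
\[
k\ \ge\ (3M-1)N+|D_2|+2b,
\]
so $|D_2|+b\le c$. The vertices $u$ with $2\Lambda+s+u\in D_2$ meet every good edge. Add one endpoint of each remaining edge.
\end{proof}

\subsection{Consistency of Tilings}

Let $o_1=0$, and let $o_i=(8i-7)\Lambda$ for $i=2,\dots,t$. The first two offsets are $9\Lambda$ apart, and later consecutive offsets are $8\Lambda$ apart. Put $n=o_t+10\Lambda$. The string $T$ has length $n$ and has ones exactly at the positions
\[
\bigcup_{i=1}^t\,(o_i+3\Lambda+G_i).
\]
Its \emph{skeleton} $S$ has the same length and has ones exactly on the runs $[o_i+3\Lambda,o_i+4\Lambda)$. Note that $\Ham(T,S)\le t(N+3)$.

\begin{lemma}\label{lem:rigid}
Let $T'$ be quasiperiodic with $\Ham(T,T')\le k$, and let $C$ be its shortest cover. Then $|C|\ge9\Lambda$, and for each $i$ the string $C$ occurs in $T'$ at a position $p_i$ with $|p_i-o_i|\le2\kappa$.
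\end{lemma}
\begin{proof}
We have $\Ham(T',S)\le\kappa$. Put $\ell=|C|$. First, $\ell\le2n/3$. Otherwise $n-\ell$ would be a period of $C$ smaller than $\ell/2$, and the corresponding border of $C$ would be a shorter cover.

\smallskip\noindent\emph{The cover is longer than $6\Lambda$.}
Suppose that $\ell\le6\Lambda$. Let $C$ have $a$ ones, and put $j=\lceil\Lambda/\ell\rceil$. The last $6\Lambda$ positions of $T'$ contain $j$ disjoint occurrences of $C$. For $j=1$ this holds because $C$ is a suffix. For $j\ge2$ it holds because $2\ell j\le4\Lambda$ and every factor of length $2\ell$ contains an occurrence. The skeleton is zero on these positions, so $ja\le\kappa$.

On the other hand, every factor of $T'$ of length at most $\ell$ lies within two occurrences of $C$: the last one starting at or before its first position, and the next one, if needed, chosen to start as late as possible without leaving a hole. So $T'[3\Lambda..4\Lambda)$ has at most $2ja\le2\kappa$ ones. But it has at least $\Lambda-\kappa$ ones, a contradiction.

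\smallskip\noindent\emph{Every occurrence is close to an offset.}
If $C$ occurs at $p$, then, since $C$ is also a prefix of $T'$,
\begin{equation}\label{eq:skel}
\Ham\bigl(S[0..\ell),\,S[p..p+\ell)\bigr)\le2\kappa.
\end{equation}
Hence $S[p+3\Lambda..p+4\Lambda)$ has at most $2\kappa$ zeros. The runs of ones in $S$ have length $\Lambda$ and are separated by at least $7\Lambda$ zeros. So $|p-o_i|\le2\kappa$ for some $i$.

\smallskip\noindent\emph{The cover spans a single gadget.}
Apply this to the last occurrence $p=n-\ell$. As $p\ge n/3$, we have $i\ge2$. If $i<t$, then $\ell\ge18\Lambda-2\kappa>13\Lambda$. The factor $S[12\Lambda..13\Lambda)$ consists of ones. However, $S[p+12\Lambda..p+13\Lambda)$ has at most $2\kappa$ ones, because the nearest run is $[o_i+11\Lambda,o_i+12\Lambda)$. This contradicts~\eqref{eq:skel}. Thus $i=t$ and $|\ell-10\Lambda|\le2\kappa$.

Finally, consider an occurrence containing the position $o_i+3\Lambda$. Occurrences close to later offsets start after this position. Those close to earlier offsets end before $o_i+2\Lambda+4\kappa<o_i+3\Lambda$. So this occurrence is close to $o_i$.
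\end{proof}

\subsection{Main Negative Results}

\begin{theorem}\label{thm:red}
From an instance of \textsc{Vertex Cover} one can construct in polynomial time a binary string $T$ of length $\Oh(M^2N)$ and integers $k=\Oh(MN)$ and $m<|T|$ such that the following are equivalent:
\begin{enumerate}
\item[(i)] the graph has a vertex cover of size at most $c$;
\item[(ii)] $T$ is within distance $k$ of a string with a cover of length $m$;
\item[(iii)] $T$ is within distance $k$ of a quasiperiodic string.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $T$ and $k$ as above, and $m=10\Lambda$. The size bounds follow from $\kappa=\Oh(MN)$. Clearly (ii) implies (iii).

(i)$\Rightarrow$(ii). Take $D$ and the shifts from Lemma~\ref{lem:yes}. Let $C$ have length $m$ and ones exactly at $3\Lambda+D$, and put $p_i=o_i-s_i$. Then $p_1=0$, $p_t=n-m$, and every $p_{i+1}-p_i$ lies in $[7\Lambda,10\Lambda]$. All numbers in this range are periods of $C$, since $C$ begins and ends with $3\Lambda$ zeros. So $C$ fits this tiling. The corrected string has its ones at $\bigcup_i\bigl(o_i+3\Lambda+(D-s_i)\bigr)$, so the cost is at most the score, which is at most $k$.

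(iii)$\Rightarrow$(i). Take $C$ and $p_1,\dots,p_t$ from Lemma~\ref{lem:rigid}. Put $s_i=o_i-p_i$ and
\[
D=\{x\in[-\Lambda/2,7\Lambda/2)\ :\ C[3\Lambda+x]=1\}.
\]
The intervals $p_i+3\Lambda+[-\Lambda/2,7\Lambda/2)$ are pairwise disjoint. In the $i$th of them, the ones of $T'$ are at $p_i+3\Lambda+D$, and the ones of $T$ are at $p_i+3\Lambda+(G_i+s_i)$. Hence the score is at most $\Ham(T,T')\le k$, and Lemma~\ref{lem:no} applies.
\end{proof}

Membership in NP is clear, so we obtain the answer to the question of~\cite{ALLP}.

\begin{corollary}
Both versions of \textsc{Approximate Cover} are NP-complete over every fixed alphabet with at least two letters.
\end{corollary}

Recent preprints refute the Exponential Time Hypothesis, so we base the lower bound on the weaker \emph{Satisfiability Hypothesis} of Stearns and Hunt~\cite{SH}; see~\cite{MIT} for both. We use it in the following form: there is no $\varepsilon>0$ for which 3-SAT with $s$ variables and clauses in total can be solved in $\Oh(2^{s^{1-\varepsilon}})$ time.

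The textbook reduction from 3-SAT to \textsc{Vertex Cover}~\cite{GJ} produces a graph with $N+M=\Oh(s)$. Theorem~\ref{thm:red} then gives $k=\Oh(s^2)$ and $n=\Oh(s^3)$, which yields the following.

\begin{corollary}
Let $0<\varepsilon<1/2$. If either version of \textsc{Approximate Cover} on binary strings can be solved in $2^{\Oh(k^{1/2-\varepsilon})}n^{\Oh(1)}$ time, then 3-SAT can be solved in $2^{\Oh(s^{1-2\varepsilon})}$ time, and the Satisfiability Hypothesis is false.
\end{corollary}

\section{Conclusions}

Finding the nearest quasiperiodic string is NP-hard already for two letters. Over any alphabet it can be done in $2^{\Oh(\sqrt k\log^2k)}n^{\Oh(1)}$ time, where $k$ is the distance, and under the Satisfiability Hypothesis the power of $k$ in the exponent is optimal.

We have not determined the logarithmic factors. One of them comes from the $\Oh(\log k)$ generators of Lemma~\ref{lem:gen} and may be avoidable. Nor have we optimized the dependence on $n$; for partial words it is linear~\cite{CIKRRW}. It also remains open whether the number of errors can be approximated within a constant factor in polynomial time, and whether Theorem~\ref{thm:main} extends to the edit distance.

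\end{document}
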